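\documentclass{elsarticle}

\usepackage{amssymb,amsmath,amsopn,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\DeclareMathOperator{\hcf}{hcf}
\DeclareMathOperator{\efs}{efs}
\DeclareMathOperator{\sss}{ss}

\begin{document}
\title{Normal coverings of linear groups in odd dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\SL_n(q)\le G\le\GL_n(q)$, where $n$ is odd and not a prime power, and let $\gamma(G)$ be the least number of conjugacy classes of proper subgroups which cover $G$. Britnell and Mar\'oti constructed two such coverings. We prove that the first has exactly the minimal size for all multiples $n$ of $3$ outside an explicit set, on which a third covering can do better. It is also minimal whenever the prime factors of $n$ are sparse. When they are dense we prove that the second is asymptotically minimal, and we deduce that $\gamma(G)=n/3+\phi(n)/6+o(n)$ as the least prime factor of $n$ tends to infinity. Our main tool is a sharp analogue of Kneser's addition theorem for coprime triples, which also solves a problem of Eberhard and Mellon for all odd multiples of $3$.
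\end{abstract}

\maketitle

\section{Introduction}
\subsection{Normal coverings}

A \emph{normal covering} of a finite non-cyclic group $G$ is a set of conjugacy classes of proper subgroups whose members have union $G$. The least size of such a set is denoted by $\gamma(G)$. This number is a lower bound for the number of irreducible factors of an integer polynomial with Galois group $G$ which has a root modulo every prime but no rational root.

Throughout, $\SL_n(q)\le G\le\GL_n(q)$, the distinct prime factors of $n$ are $p_1<\dots<p_\nu$, and $\phi$ is Euler's function. For $\nu\ge2$ and $n>6$, Britnell and Mar\'oti \cite[Theorem 1.1]{BM} gave two coverings of $G$. They yield
\begin{align}
\gamma(G)&\le g(n):=\Bigl(1-\frac1{p_1}\Bigr)\Bigl(1-\frac1{p_2}\Bigr)\frac n2+2,\label{eq:first}\\
\gamma(G)&\le \frac n3+\frac{\phi(n)}6+2^\nu+\nu.\label{eq:second}
\end{align}
(In \eqref{eq:second} we have replaced a partial totient by the estimate for it quoted in \cite[\S1.2]{BM}.) They found $\gamma(G)$ for prime powers $n$, and showed that \eqref{eq:first} is an equality when $\nu=2$, and when $n$ is $6$ or $10$ times a prime \cite[Theorem 1.3]{BM}. In general they proved that $\gamma(G)>n/\pi^2$. We know of no published value of $\gamma(G)$ for an odd $n$ with $\nu\ge3$.

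The function $g(n)$ also arises for symmetric groups. Bubboloni, Praeger and Spiga \cite{BPS1} conjectured that $\gamma(S_n)=g(n)$ when $\nu\ge2$ and $n\ne p_1p_2$, and Mar\'oti found counterexamples of odd degree \cite[\S2]{BPS2}. More recently Eberhard and Mellon \cite{EM} related $\gamma(S_n)$ and $\gamma(A_n)$ to extremal problems in $\Z/n\Z$. We take over their point of view.

Our purpose is to decide, for odd $n$, when the coverings of \cite{BM} are optimal. We start with multiples of $3$.

\begin{theorem}\label{thm:three}
Let $n$ be odd and divisible by $3$, with $\nu\ge2$.
\begin{enumerate}
\item If $9\nmid n$, or if $5\mid n$, or if $\phi(n)/n\ge 1/3-7/(6p_2)$, then
\[
\gamma(G)=g(n)=\Bigl(1-\frac1{p_2}\Bigr)\frac n3+2.
\]
\item In all other cases,
\[
\frac{5n}{18}+\frac{\phi(n)}6-\frac{5n}{36p_2}\ \le\ \gamma(G)\ \le\ \frac{5n}{18}+\frac{\phi(n)}6+\nu.
\]
\end{enumerate}
\end{theorem}

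The second case requires $\phi(n)<n/3$ although $n$ is coprime with $10$, so $n$ must have very many prime factors. It is nevertheless a real exception. For each $p_2\ge7$, the upper bound in (2) is smaller than both \eqref{eq:first} and \eqref{eq:second} once $\phi(n)/n$ is small enough.

Our next result places no restriction on the odd prime $p_1$.

\begin{theorem}\label{thm:sparse}
Let $n$ be odd, with $\nu\ge2$. Then $\gamma(G)=g(n)$ provided that
\[
\sum_{i\ge3}\frac1{p_i}\le\frac1{p_1+p_2}\qquad\textrm{or}\qquad
\sum_{i\ge2}\frac1{p_i}\le\frac1{12(p_1-1)}.
\]
\end{theorem}

One of these conditions holds whenever $\sum_{i\ge3}1/p_i\le1/(25p_1)$, as is seen by comparing $p_2$ with $24p_1$. Among the integers with least prime factor $p$, the mean of this sum is at most $\sum 1/(rs^2)$, taken over primes $p<r<s$. This is $O(1/(p\log^2p))$, so the theorem determines $\gamma(G)$ for all but a proportion $O(1/\log^2p)$ of these integers.

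\subsection{Coprime triples}

A \emph{coprime triple} in $\Z/n\Z$ is a triple $(x,y,z)$ with $x+y+z=0$ and $\hcf(x,y,z,n)=1$. Suppose that $X,Y,Z$ are non-empty and that $X\times Y\times Z$ contains no triple at all with sum $0$. Then Kneser's theorem \cite{K} gives $|X|+|Y|+|Z|\le n+n/p_1$. We need a corresponding statement when only coprime triples are excluded.

\begin{theorem}\label{thm:kneser}
Let $n>1$ be odd, with least prime factor $p$. Let $X,Y,Z\subseteq\Z/n\Z$ each have at least $n/(2p)$ elements. If $X\times Y\times Z$ contains no coprime triple, then
\[
|X|+|Y|+|Z|\le n+\frac{2n}p.
\]
\end{theorem}

Equality holds when $X$ and $Y$ consist of the multiples of $p$ and $Z=\Z/n\Z$. Some condition on the sizes is needed, as is shown by taking $X=\{0\}$ and taking $Y$ and $Z$ to be the set of non-units. The bound does not depend on the number of prime factors of $n$, and this is what makes it useful here.

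A set $A$ is \emph{symmetric} if $A=-A$. Let $M(n)$ be the largest size of a symmetric subset of $\Z/n\Z$ containing no coprime triple. Eberhard and Mellon \cite[Problem 1.2]{EM} ask for $M(n)$. They prove that $M(n)\le2n/3$, and their methods give $M(n)\le n/3+O(np_1^{-1/3})$.

\begin{corollary}\label{cor:EM}
Let $n>3$ be odd.
\begin{enumerate}
\item If $3\mid n$, then $M(n)=4n/9$ when $9\mid n$ and $5\nmid n$, and otherwise $M(n)=n/3+2n/(3p_2)$.
\item If $3\nmid n$, then $(n-1)/3\le M(n)\le n/3+2n/(3p_1)$.
\end{enumerate}
\end{corollary}

\subsection{Asymptotic bounds}

The parameter which separates the ranges of \eqref{eq:first} and \eqref{eq:second} is
\[
\lambda(n)=p_1\Bigl(1-\frac{\phi(n)}n\Bigr).
\]
This is the number of non-units modulo $n$ divided by the number of multiples of $p_1$. Clearly $1\le\lambda(n)\le\min(p_1,\nu)$.

\begin{theorem}\label{thm:dense}
Let $n$ be odd, with $\nu\ge2$.
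\begin{enumerate}
\item If $\lambda(n)\le14/13$ then $\gamma(G)=g(n)$. If $\lambda(n)\ge6$ then $\gamma(G)<g(n)$.
\item As $\lambda(n)\to\infty$ we have, uniformly in $q$ and $G$,
\[
\gamma(G)=\frac n3+\frac{\phi(n)}6+o\bigl(n-\phi(n)\bigr).
\]
\end{enumerate}
\end{theorem}

If $p_1\to\infty$ while $\lambda(n)$ stays bounded, then $\phi(n)\sim n$, and $\gamma(G)\sim n/2$ by \cite[Theorems 1.1 and 1.2]{BM}. It follows that, with no condition on $\lambda(n)$,
\[
\gamma(G)=\frac n3+\frac{\phi(n)}6+o(n)\qquad\textrm{as }p_1\to\infty.
\]

These results stop short of a formula for every $n$. We have not found the exact value in Theorem \ref{thm:three}~(2), or for those $n$ coprime with $6$ which fail the conditions of Theorem \ref{thm:sparse}. Even dimensions are not considered.

In Section \ref{sec:coverings} we reduce the problem to one about subsets of $\Z/n\Z$, using results of \cite{BM} on overgroups, and we construct the third covering. Theorem \ref{thm:kneser} is proved in Section \ref{sec:trios}. From it we derive Corollary \ref{cor:EM} and Theorem \ref{thm:three} in Section \ref{sec:equalities}, where Theorem \ref{thm:sparse} is also proved. Section \ref{sec:dense} contains the proof of Theorem \ref{thm:dense}.

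A normal covering of $G/Z(G)$ lifts to one of $G$, and every subgroup used in our upper bounds contains $Z(G)$. So the theorems apply equally to $G/Z(G)$, and in particular to $\PSL_n(q)$.

\section{Normal coverings of $G$}\label{sec:coverings}

In this section $n$ is odd and $\nu\ge3$, so $n\ge105$. Following \cite{BM}, we write $\sss(k)$ for the class of stabilizers in $G$ of $k$-dimensional subspaces. For a prime $\ell\mid n$, we write $\efs(\ell)$ for the class of extension field subgroups of degree $\ell$. These are the intersections with $G$ of the subgroups $\GL_{n/\ell}(q^\ell).\ell$.

The next proposition collects Lemmas 2.2 (2), 3.1 (2) and 5.3 of \cite{BM}. The last of these assumes that $n\ge98$ and $\nu\ge3$, and its exceptional cases have $n$ even. Parts (2) and (3) depend on the classification of finite simple groups.

\begin{proposition}\label{prop:BM}
\begin{enumerate}
\item Let $x\in G$. If a prime $\ell$ divides the degree of every irreducible factor of the characteristic polynomial of $x$, then $x$ lies in a member of $\efs(\ell)$.
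\item For $1\le k<n/2$, some element of $G$ is a direct sum of irreducible blocks of sizes $k$ and $n-k$, and is such that each maximal subgroup containing it is either a subspace stabilizer or an extension field subgroup of prime degree dividing $\hcf(k,n)$.
\item If $n=a+b+c$ with $a,b,c\ge1$ and $\hcf(a,b,c)=1$, then some element of $G$ is a direct sum of irreducible blocks of sizes $a,b,c$, and is such that each maximal subgroup containing it is a subspace stabilizer.
\end{enumerate}
\end{proposition}

\begin{definition}
A subset of $\Z/n\Z$ is \emph{admissible} if it is symmetric, consists of non-units, and contains no coprime triple. We write $\alpha(n)n$ for the largest size of an admissible set.
\end{definition}

\begin{lemma}\label{lem:reduction}
We have $\gamma(G)\ge(1-\alpha(n))n/2$. Moreover $\gamma(G)=g(n)$ if
\begin{equation}\label{eq:target}
\alpha(n)\le\frac1{p_1}\Bigl(1+\frac{p_1-1}{p_2}\Bigr).
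\end{equation}
\end{lemma}
\begin{proof}
Take a normal covering of size $\gamma(G)$ by maximal subgroups. Let $A$ be the set of $k\in\{1,\dots,n-1\}$ for which neither $\sss(k)$ nor $\sss(n-k)$ is used, and regard $A$ as a symmetric subset of $\Z/n\Z$. Let $R$ be the set of prime degrees of the extension field subgroups used. Then
\[
\gamma(G)\ge(n-1-|A|)/2+|R|.
\]
By Proposition \ref{prop:BM} (2), each member of $A$ is divisible by a prime in $R$. Suppose that $A$ contains a coprime triple $(a,b,c)$. After negating it if necessary, we have $a+b+c=n$ as integers. The element of Proposition \ref{prop:BM} (3) then has all of its non-trivial proper invariant subspaces of dimension in $A$, and so it is not covered. This contradiction shows that $A$ is admissible.

If $|R|\le1$ then $|A|\le n/p_1-1$, and $\gamma(G)\ge(1-1/p_1)n/2$. This is at least $g(n)$, since $\nu\ge3$. It is also at least $(1-\alpha(n))n/2$, since the multiples of $p_1$ form an admissible set. If $|R|\ge2$ then $\gamma(G)\ge(1-\alpha(n))n/2+3/2$, and under \eqref{eq:target} this is at least $g(n)-1/2$. Since $g(n)$ is an integer, the lemma follows from \eqref{eq:first}.
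\end{proof}

Here is the third covering.

\begin{lemma}\label{lem:third}
Suppose that $9\mid n$. Let $A$ be the set of non-units modulo $n$ which are congruent to $3$, $4$, $5$ or $6$ modulo $9$. Then
\[
\{\sss(k)\mid 1\le k<n/2,\ k\notin A\}\cup\{\efs(p_i)\mid1\le i\le\nu\}
\]
is a normal covering of $G$, of size $5n/18+\phi(n)/6+\nu-1/2$.
\end{lemma}
\begin{proof}
The set $A$ is symmetric and $|A|=4n/9-\phi(n)/3$, which gives the size. Let $x\in G$, and let $d_1,\dots,d_s$ be the degrees of the irreducible factors of its characteristic polynomial, counted with multiplicity. Every subsum of the $d_i$ is the dimension of an $x$-invariant subspace. So we may assume that all non-empty proper subsums lie in $A$.

If $s\le2$ then the $d_i$ have a common prime factor. If $s\ge3$, fix $i$ and split the other degrees into two non-empty groups. We obtain three residues from $\{3,4,5,6\}$ whose sum is divisible by $9$, so they are all $3$ or all $6$. Hence $3$ divides every $d_i$. In both cases Proposition \ref{prop:BM} (1) applies.
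\end{proof}

\section{Bounds for trios}\label{sec:trios}

We prove Theorem \ref{thm:kneser} by removing one prime at a time, sorting the intersections of our sets with cosets by size. Sorting is a familiar device for sumsets in product groups (see \cite{BL}), and the word \emph{trio} is borrowed from \cite{BDM}. The difficulty here is to prevent the errors at different primes from accumulating. To do this we prove a stronger inequality, which also controls small sets.

Let $H$ be a cyclic group of odd order, and let $\cQ$ be a set of primes dividing $|H|$. The \emph{density} of $X\subseteq H$ is $\mu(X)=|X|/|H|$.

\begin{definition}
\begin{enumerate}
\item A \emph{$\cQ$-trio} in $H$ is a triple $(X,Y,Z)$ of subsets such that, whenever $x\in X$, $y\in Y$ and $z\in Z$ have sum $0$, there is $\ell\in\cQ$ with $x,y,z\in\ell H$.
\item Let $r\ge3$ and $\tau=1/(2r)$. Three numbers $x,y,z\in[0,1]$ \emph{satisfy $P(r)$} if
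\[
x+y+z\le2-(2r-4)\min(\tau,x,y,z).
\]
\end{enumerate}
\end{definition}

If $x,y,z\ge\tau$ then $P(r)$ says that $x+y+z\le1+4\tau=1+2/r$. Note also that $P(r')$ implies $P(r)$ for $r'\ge r$. Theorem \ref{thm:kneser} is the special case $r=p$ of the following statement, with $\cQ$ the set of all prime factors of $n$.

\begin{proposition}\label{prop:trio}
Let $r\ge3$. Suppose that $r\le\ell$ for all $\ell\in\cQ$, and that $r\le2\ell$ for all other primes $\ell$ dividing $|H|$. Then the densities of any $\cQ$-trio in $H$ satisfy $P(r)$.
\end{proposition}

Let $p$ be a prime dividing $|H|$. For $e$ in the Sylow $p$-subgroup of $H$, define the \emph{fibre} $X[e]=(X-e)\cap pH$. Its density in $pH$ depends only on the coset $e+pH$. Translation by $e$ preserves $\ell H$ for every prime $\ell\ne p$, and so we have the following.

\begin{lemma}\label{lem:fibre}
Let $(X,Y,Z)$ be a $\cQ$-trio, and let $e+e'+e''=0$ in the Sylow $p$-subgroup. If $p\in\cQ$, suppose that $e,e',e''$ are not all in $pH$. Then $(X[e],Y[e'],Z[e''])$ is a $(\cQ\setminus\{p\})$-trio in $pH$. \qed
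\end{lemma}

Let $x_1\ge\dots\ge x_p$ be the densities of the fibres of $X$, one for each coset, so that their mean is $\mu(X)$. Define $y_j$ and $z_k$ similarly. Put $\epsilon=1$ if $p\in\cQ$ and $\epsilon=0$ otherwise. We say that a triple of indices $(i,j,k)$ is \emph{linked} if
\[
i+j+k\ge p+2+\epsilon.
\]

\begin{lemma}\label{lem:linked}
If $(i,j,k)$ is linked, then $x_i,y_j,z_k$ are the densities of a $(\cQ\setminus\{p\})$-trio in $pH$, consisting of subsets of fibres of $X$, $Y$ and $Z$.
\end{lemma}
\begin{proof}
Consider the three subsets of $H/pH$ which carry the $i$, $j$ and $k$ largest fibres. If $\epsilon=1$, choose one with at least two elements, and remove $0$ from it if present. We are left with three non-empty sets whose sizes have sum at least $p+2$. By the Cauchy--Davenport theorem they contain three elements with sum $0$. Apply Lemma \ref{lem:fibre} and pass to subsets.
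\end{proof}

The next three lemmas are purely numerical. They concern any three non-increasing sequences $(x_i)$, $(y_j)$, $(z_k)$ of length $p$ in $[0,1]$. We write $\bar x,\bar y,\bar z$ for the means, and $T$ for the sum of all $3p$ terms. Given $\tau$, a term is \emph{large} if it exceeds $\tau$, and \emph{small} otherwise. Let $I,J,K$ be the numbers of large terms in the three sequences.

\begin{lemma}\label{lem:estimate}
Let $0<\tau<1$ and $\sigma\ge2\tau$. Suppose that $x_i+y_j+z_k\le1+\sigma$ whenever $(i,j,k)$ is linked and the three terms are large. Suppose also that $1\le I\le J\le K$ and $I+J+K\ge p+2+\epsilon$. Put $u_i=x_i-\tau$ and $m(i)=i+J+K-p-1-\epsilon$.
\begin{enumerate}
\item If $1\le a\le I$, and $m=m(a)$ satisfies $1\le m\le J$, then
\begin{equation}\label{eq:basic}
T\le p+\epsilon+m\sigma+(2p-2m-\epsilon)\tau-mu_a+\sum_{i=a}^Iu_i-\sum_{i<a}(1-x_i).
\end{equation}
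\item Let $a$ be the largest index with $a\le I$ and $m(a)\le J$, and let $m=m(a)$. Then $a=I$ or $m=J$, and in either case $1\le I-a+1\le m\le p$.
\item If $\epsilon=0$ then $T\le p(1+\sigma)$.
\end{enumerate}
\end{lemma}
\begin{proof}
\begin{enumerate}
\item For $0\le t<m$, the triple $(a,\,J-t,\,K-m+1+t)$ is linked and its terms are large. These triples involve $m$ disjoint pairs $(y_j,z_k)$, so
\[
\sum y_j+\sum z_k\le m(1+\sigma-x_a)+(J+K-2m)+(2p-J-K)\tau.
\]
Add to this the inequality $\sum x_i\le\sum_{i<a}x_i+(p-a+1)\tau+\sum_{i=a}^Iu_i$, and use the definition of $m$.
\item The index exists, because $K\le p$ gives $m(1)\le J$. If $a=I$ then $m\ge1$ by hypothesis. If $a<I$ then $m=J\ge I$ by maximality.
\item Choose $a$ as in (2). Then $\sum_{i=a}^Iu_i\le mu_a$, and so \eqref{eq:basic} gives $T\le p+m\sigma+2(p-m)\tau\le p(1+\sigma)$.\qedhere
\end{enumerate}
\end{proof}

We make two observations before the next two lemmas. Let $\tau=1/(2r)$, and define
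\[
d(x)=\min(x,3\tau)+(2r-4)\min(x,\tau).
\]
This function is concave and non-decreasing. It equals $(2r-3)x$ for $x\le\tau$, and it never exceeds $1-\tau$. If $x,y,z$ satisfy $P(r)$, then
\begin{equation}\label{eq:pair}
y+z\le2-d(x).
\end{equation}
Indeed if $\min(y,z)<\tau$ then $y+z\le1+\tau$, and otherwise \eqref{eq:pair} is immediate from $P(r)$.

Now suppose that $r\ge p+2$, that all linked triples of terms satisfy $P(r)$, and that $I,J,K\ge1$. We claim that
\begin{equation}\label{eq:critical}
I+J+K=p+1+\epsilon\quad\textrm{implies}\quad T\le p+1+\epsilon.
\end{equation}
Let $t$ be the greatest of the $2p-1-\epsilon$ small terms. By symmetry we may suppose that $t=x_{I+1}$. The triple $(I+1,J,K)$ is linked, so $y_J+z_K\le2-(2r-3)t$ by \eqref{eq:pair}. This loss outweighs the sum of the small terms, which is at most $(2p-1)t$, and the claim follows.

\begin{lemma}\label{lem:eps0}
Let $\epsilon=0$ and $p+2\le r\le2p$. If all linked triples of terms satisfy $P(r)$, then so do $\bar x,\bar y,\bar z$.
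\end{lemma}
\begin{proof}
Put $\tau=1/(2r)$. Suppose first that the least mean, say $\bar x$, is at most $\tau$. Applying \eqref{eq:pair} to the linked triples $(1,j,p+1-j)$ gives
\[
\bar y+\bar z\le2-d(x_1)\le2-d(\bar x)=2-(2r-3)\bar x,
\]
which is $P(r)$.

Otherwise $I,J,K\ge1$, and we need $T\le p(1+4\tau)$. If $I+J+K\le p$ then $T\le p+2p\tau$. If $I+J+K=p+1$ then $T\le p+1\le p(1+4\tau)$ by \eqref{eq:critical}, since $r\le2p$. In the remaining case we reorder the sequences and use Lemma \ref{lem:estimate} (3) with $\sigma=4\tau$.
\end{proof}

The principal step is the case $\epsilon=1$.

\begin{lemma}\label{lem:eps1}
Let $\epsilon=1$. If all linked triples of terms satisfy $P(p+2)$, then $\bar x,\bar y,\bar z$ satisfy $P(p)$.
\end{lemma}
\begin{proof}
Put $r=p+2$ and $\tau=1/(2p+4)$, so that $d(\tau)=(2p+1)\tau$ and $d(3\tau)=(2p+3)\tau$.

\medskip\noindent Case 1. \emph{The least mean, say $\bar x$, is at most $1/(2p)$.}
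Let $\Delta=2-\bar y-\bar z$. We must show that $\Delta\ge(2p-3)\bar x$. Apply \eqref{eq:pair} to the triples $(2,j,p+1-j)$ for $j\ge1$, and to the triples $(1,j,p+2-j)$ for $j\ge2$. This gives
\[
d(x_2)\le\Delta,\qquad d(x_1)\le\frac{p\Delta}{p-1}.
\]
Suppose that $\Delta<(2p-3)\bar x$. Then $\Delta<(2p-3)/(2p)=(2p+1-6/p)\tau$. Hence $d(x_2)<d(\tau)$ and $d(x_1)<d(3\tau)$, so that $x_2<\tau$ and $x_1<3\tau$. Thus $d(x_2)=(2p+1)x_2$, and by concavity $d(x_1)\ge(2p+3)x_1/3$. Therefore
\[
\bar x\le\frac{x_1+(p-1)x_2}p\le\Delta\left(\frac3{(p-1)(2p+3)}+\frac{p-1}{p(2p+1)}\right)\le\frac\Delta{2p-3}.
\]
The last step reduces to $p(2p-3)(2p+1)\le(p-1)(2p-1)(2p+3)$, in which the right side exceeds the left by $4p^2-4p+3$. This contradicts our supposition.

\medskip\noindent Case 2. \emph{All three means exceed $1/(2p)$.}
Now $I,J,K\ge1$, and we must show that $T\le p+2$. If $I+J+K\le p+1$ then $T\le p+1+(2p-1)\tau<p+2$. If $I+J+K=p+2$ we use \eqref{eq:critical}. So we may apply Lemma \ref{lem:estimate} with $\sigma=4\tau$, after reordering the sequences. Choose $a$ and $m$ as in part (2) of that lemma. Inequality \eqref{eq:basic} becomes
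\begin{equation}\label{eq:basic1}
T\le p+1+(2p+2m-1)\tau-mu_a+\sum_{i=a}^Iu_i-\sum_{i<a}(1-x_i).
\end{equation}
If $m\le2$, this gives $T\le p+1+(2p+3)\tau<p+2$.

Suppose that $a=1$. Since $m(2)=J+K-p\le J$, we must have $I=1$. As $\sum x_i>1/2=(p+2)\tau$, it follows that $u_1>2\tau$. So \eqref{eq:basic1} gives $T\le p+1+(2p+1)\tau<p+2$.

There remains the case that $a\ge2$ and $m\ge3$. Here $I-a+1\le m-1$, because either $a=I$ or $m=J\ge I$. Using \eqref{eq:basic1} as it stands, and then with $a-1$ and $m-1$ in place of $a$ and $m$, we obtain
\begin{align*}
T&\le p+(2p+2m)\tau+u_{a-1}-u_a,\\
T&\le p+(2p+2m)\tau+(1-3\tau)-(m-2)u_{a-1}+(m-1)u_a.
\end{align*}
Add $m-2$ times the first inequality to the second. Since $u_a\le1-\tau$ and $2-4\tau=(4p+4)\tau$, the result is
\[
T\le p+\left(2p+2m+\frac{4p+4}{m-1}\right)\tau.
\]
The function $2m+(4p+4)/(m-1)$ is convex in $m$, and is at most $2p+8$ both at $m=3$ and at $m=p$. Hence $T\le p+(4p+8)\tau=p+2$.
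\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:trio}]
We use induction on $|H|$. If $H$ is trivial then one of the three sets is empty, and $P(r)$ holds. Otherwise let $p$ be the least prime dividing $|H|$. Every other prime factor is at least $p+2$.

If $p\in\cQ$, the inductive hypothesis applies to $pH$ and $\cQ\setminus\{p\}$ with parameter $p+2$. Lemmas \ref{lem:linked} and \ref{lem:eps1} yield $P(p)$, which implies $P(r)$. If $p\notin\cQ$, the inductive hypothesis applies with parameter $r'=\max(r,p+2)\le2p$. Lemmas \ref{lem:linked} and \ref{lem:eps0} yield $P(r')$, which again implies $P(r)$.
\end{proof}

\section{Several equalities}\label{sec:equalities}

Throughout this section $n$ is odd, $H$ is the subgroup of index $p_1$ in $\Z/n\Z$, and $\cQ=\{p_2,\dots,p_\nu\}$. Densities of subsets of $H$ are taken in $H$. We write $N$ for the set of elements of $H$ which are divisible by a prime in $\cQ$.

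Let $A\subseteq\Z/n\Z$ be symmetric and contain no coprime triple. Let $e$ be an element of the Sylow $p_1$-subgroup of $\Z/n\Z$ which is not in $H$. By Lemma \ref{lem:fibre},
\begin{equation}\label{eq:trios}
(A[e],\,A[-e],\,A[0])\qquad\textrm{and}\qquad(A[e],\,A[e],\,A[-2e])
\end{equation}
are $\cQ$-trios in $H$. We have $A[-e]=-A[e]$, and if $A$ is admissible then $A[\pm e]\subseteq N$.

\begin{lemma}\label{lem:three}
Let $p_1=3$, $0<\tau\le1/3$ and $\sigma\ge2\tau$. Suppose, for each trio in \eqref{eq:trios}, that if all three densities exceed $\tau$ then their sum is at most $1+\sigma$. Then $|A|\le(1+\sigma)n/3$.
\end{lemma}
\begin{proof}
The densities are $(x,x,z)$ and $(x,x,x)$ for some $x$ and $z$, and $3|A|/n=2x+z$. If $x\le\tau$ then $2x+z\le1+\sigma$ trivially. If $x>\tau$ and $z>\tau$ we use the first trio. If $x>\tau\ge z$, the second trio gives $2x+z\le2(1+\sigma)/3+\tau\le1+\sigma$.
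\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:EM}]
Suppose that $3\mid n$. Put $r=6$ if $9\mid n$ and $5\nmid n$, and put $r=p_2$ otherwise. Proposition \ref{prop:trio} applies to $H$ and $\cQ$ with this value of $r$. So Lemma \ref{lem:three}, with $\tau=1/(2r)$ and $\sigma=2/r$, gives $M(n)\le(1+2/r)n/3$.

When $r=6$ this bound is attained by the residues congruent to $3,4,5$ or $6$ modulo $9$. When $r=p_2$ it is attained by the residues divisible by $3$ or by $p_2$, since in any triple of these two members share one of the two primes. In part (2), the upper bound follows from Theorem \ref{thm:kneser}, and the lower bound comes from the interval $(n/3,2n/3)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:three}]
By \cite[Theorem 1.3]{BM} we may assume that $\nu\ge3$. If $9\nmid n$ or $5\mid n$, then Corollary \ref{cor:EM} gives \eqref{eq:target}, and Lemma \ref{lem:reduction} applies.

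Suppose then that $9\mid n$ and $p_2\ge7$. Put
\[
\theta=\mu(N)=1-\frac{3\phi(n)}{2n},\qquad\tau=\frac1{2p_2},\qquad
\sigma=\max\Bigl(4\tau,\ \frac{2\theta-1+5\tau}3\Bigr).
\]
We claim the following for every subgroup $L$ of $3$-power index in $H$. If $(X,Y,Z)$ is a $\cQ$-trio in $L$ with $X,Y\subseteq N$, and if its densities in $L$ all exceed $\tau$, then their sum is at most $1+\sigma$.

If $3\nmid|L|$, the claim follows from Proposition \ref{prop:trio}. Otherwise we take fibres for the prime $3$, with $\epsilon=0$, and argue by induction on $|L|$. The fibres of $X$ and $Y$ lie in $N$, and so have density at most $\theta$. Each of the three sequences has a large term. If there are at least five large terms in all, then Lemmas \ref{lem:linked} and \ref{lem:estimate} (3) give $T\le3(1+\sigma)$. If there are at most four, then $T\le2\theta+2+5\tau\le3(1+\sigma)$. This proves the claim.

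Lemma \ref{lem:three} now shows that $\alpha(n)\le(1+\sigma)/3$. If $\phi(n)/n\ge1/3-7/(6p_2)$ then $\sigma=2/p_2$, and \eqref{eq:target} holds. If not, then $\sigma$ is the second term of the maximum, and Lemma \ref{lem:reduction} gives
\[
\gamma(G)\ge\frac n3-\frac{\sigma n}6=\frac{5n}{18}+\frac{\phi(n)}6-\frac{5n}{36p_2}.
\]
The upper bound comes from Lemma \ref{lem:third}.
\end{proof}

We turn to Theorem \ref{thm:sparse}. Write $p=p_2$, $S=\sum_{\ell\in\cQ}1/\ell$ and $S'=S-1/p$. Two elements of $H$ will be called \emph{coprime} if no prime in $\cQ$ divides both.

\begin{lemma}\label{lem:differences}
Let $X\subseteq N$. Let $D$ be the set of differences $x-x'$ of coprime elements of $X$, and let $\delta=\mu(D)$.
\begin{enumerate}
\item If $(p+1)S'<1$ then $\mu(X)\le1/p+\delta S'/(1-(p+1)S')$.
\item If $S\le1/9$ then $\mu(X)\le1/p+12S\delta$.
\end{enumerate}
\end{lemma}
\begin{proof}
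(1) Since $\mu(X\setminus pH)\le S'$, we may assume that $\mu(X\cap pH)\ge1/p-S'$. Let $x\in X\setminus pH$. The elements of $pH$ which are not coprime to $x$ have density at most $S'/p$. Hence
\[
\mu(D\cap(x+pH))\ge\frac{1-(p+1)S'}p,\qquad\textrm{while}\qquad\mu(X\cap(x+pH))\le\frac{S'}p.
\]
Now sum over the non-trivial cosets of $pH$ which meet $X$.

(2) For $\ell\in\cQ$ put $f_\ell(x)=\mu(D\cap(x+\ell H))$, and let $F(x)$ be the sum of $f_\ell(x)$ over those $\ell\in\cQ$ which do not divide $x$. Let $x\in X$. If $x'\in X$ is coprime to $x$, then $x'\in\ell H$ for some such $\ell$, and $x-x'\in D\cap(x+\ell H)$. So the elements of $X$ coprime to $x$ have density at most $F(x)$.

The functions $\ell f_\ell-\delta$ are the projections of $1_D$ onto mutually orthogonal subspaces, so their mean squares have sum at most $\delta$. Fix $\ell_0\in\cQ$, and choose $x$ uniformly from $\ell_0H$. Its residues modulo the other primes are uniform and independent. Thus $\sum_{\ell\ne\ell_0}f_\ell(x)$, which is at least $F(x)$, has mean at most $S\delta$ and variance at most $\delta/p^2$. Put $\eta=S\delta+1/(3p)$. By Chebyshev's inequality, $F(x)>\eta$ with probability at most $9\delta$. Summing over $\ell_0$, we see that $X'=\{x\in X\mid F(x)\le\eta\}$ has density $\beta\ge\mu(X)-9S\delta$. It will suffice to prove that $\beta\le3\eta$.

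Suppose that $\beta>3\eta$, so that $\beta>1/p$. Put $\pi_\ell=\mu(X'\cap\ell H)/\beta$ for $\ell\in\cQ$. For each $\ell$ there is some $x\in X'\setminus\ell H$. The elements of $\ell H$ not coprime to $x$ have density at most $S/\ell$, and so $\beta\pi_\ell\le\eta+S/\ell$. Hence $\pi_\ell\le1/3+S\le4/9$. Define
\[
W(x)=\sum_{\ell\mid x}\pi_\ell,\qquad W_2(x)=\sum_{\substack{\ell,\ell'\mid x\\ \ell\ne\ell'}}\pi_\ell\pi_{\ell'},\qquad\Pi=\sum_{\ell}\pi_\ell^2,
\]
with all primes taken from $\cQ$. An element of $X'$ is coprime to at most a third of $X'$. So on $X'$ we have $W\ge2/3$ and $W_2\ge W(W-4/9)\ge4/27$.

Write $\E$ for the mean over $H$. By the Cauchy--Schwarz inequality,
\[
\E W_2\le\Bigl(\sum_\ell\frac{\pi_\ell}\ell\Bigr)^2\le\frac{S\Pi}p,\qquad\textrm{and so}\qquad\E W^2\le\frac{(1+S)\Pi}p.
\]
Also $\beta\Pi=\E(1_{X'}W)\le(\beta\,\E W^2)^{1/2}$, whence $\Pi\le(1+S)/(p\beta)\le1+S$. Therefore $4\beta/27\le\E W_2\le S(1+S)/p\le10/(81p)$. This contradicts $\beta>1/p$.
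\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sparse}]
Again we may assume that $\nu\ge3$. Let $A$ be admissible, let $z=\mu(A[0])$, and let $X=A[e]$ with $e\notin H$. Since $(X,-X,A[0])$ is a $\cQ$-trio, the set $D$ of Lemma \ref{lem:differences} is disjoint from $A[0]$. So $\delta\le1-z$. Under either hypothesis of the theorem, the corresponding part of the lemma gives
\[
\mu(X)\le\frac1{p_2}+\frac{1-z}{p_1-1}.
\]
Summing over the $p_1-1$ non-trivial cosets of $H$ and adding $z$, we get $p_1|A|/n\le1+(p_1-1)/p_2$. This is \eqref{eq:target}, and Lemma \ref{lem:reduction} applies.
\end{proof}

\section{Proof of Theorem \ref{thm:dense}}\label{sec:dense}

In this section $p=p_1$, $H=\Z/n\Z$, and $N$ is the set of all non-units. We put $\theta=\mu(N)$, so that $\lambda(n)=p\theta$.

We deal first with part (1). Let $\rho=\prod_{i\ge2}(1-1/p_i)$, so that $\lambda(n)=1+(p-1)(1-\rho)$. If $\lambda(n)\le14/13$, then
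\[
\sum_{i\ge2}\frac1{p_i}\le-\log\rho\le\frac{1-\rho}\rho\le\frac1{13(p-1)-1}\le\frac1{12(p-1)},
\]
and Theorem \ref{thm:sparse} applies. If $\lambda(n)\ge6$, then \eqref{eq:second} gives $\gamma(G)\le n/2-n/p+2^\nu+\nu$, whereas $g(n)>n/2-n/p+n/(2p_1p_2)$. Here $\nu\ge6$ and $p\ge7$, so $n/(2p_1p_2)>2^\nu+\nu$ and $\gamma(G)<g(n)$.

For part (2), all asymptotic notation refers to a sequence of odd $n$ with $\lambda(n)\to\infty$. Thus $1/p=o(\theta)$, and $p,\nu\to\infty$. Since $\theta n\ge n/p\ge3^{\nu-1}$, the upper bound follows from \eqref{eq:second}. By Lemma \ref{lem:reduction}, the lower bound will follow if we show that every admissible set $A$ satisfies
\begin{equation}\label{eq:third}
\mu(A)\le\bigl(\tfrac13+o(1)\bigr)\theta.
\end{equation}
As $\theta$ may tend to $0$, we replace the three copies of $A$ in a triple by dense sets, one at a time. This strategy is a simple form of the densification of Conlon, Fox and Zhao \cite{CFZ}.

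We write $\E$ for the mean over $H$, and $(f*f')(x)=\E_y\,f(y)f'(x-y)$.

\begin{definition}
\begin{enumerate}
\item Let $d$ be a squarefree divisor of $n$. A function on $H$ is \emph{$d$-tame} if, on each coset of $dH$, it agrees with a linear combination of characters of $H$ whose coefficients have absolute values with sum at most $1$.
\item A non-negative function is \emph{tame} if it has the form $\sum c_jF_j$, where $c_j\ge0$ and $\sum c_j\le4$, and where each $F_j$ is $d_j$-tame for some $d_j$ with at most two prime factors.
\end{enumerate}
\end{definition}

A tame function takes values in $[0,4]$. The product of a $d$-tame function and a $d'$-tame function is $\mathrm{lcm}(d,d')$-tame.

If $d$ and $d'$ are coprime, $X\subseteq dH$ and $Y\subseteq d'H$, then $dd'\,(1_X*1_Y)$ is $dd'$-tame. Indeed, on any coset of $dd'H$ it is a translate of the convolution, taken in the group $dd'H$, of two functions bounded by $1$. The assertion follows from Parseval's identity and the Cauchy--Schwarz inequality.

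\begin{lemma}\label{lem:equidistribution}
Fix a continuous function $\psi$ on $[0,4]$. Then $\E\bigl((1_N-\theta)\psi(F)\bigr)=o(\theta)$, uniformly over tame functions $F$.
\end{lemma}
\begin{proof}
Suppose first that $\Phi$ is $d$-tame, where $d$ has $k$ prime factors. Let $N'$ be the union of the subgroups $\ell H$, for primes $\ell\mid n$ with $\ell\nmid d$, and let $\theta'=\mu(N')$. Expanding $1-1_{N'}=\prod_\ell(1-1_{\ell H})$, we see that $1_{N'}-\theta'$ is a combination of characters of order coprime with $d$, each with coefficient at most $1/p$ in absolute value. These characters remain distinct on $dH$. Working on each coset of $dH$, we get $|\E((1_{N'}-\theta')\Phi)|\le1/p$. Since $\mu(N\setminus N')\le k/p$ and $|\Phi|\le1$, it follows that
\[
|\E((1_N-\theta)\Phi)|\le(2k+1)/p.
\]
Expanding $F^j$, we deduce that $|\E((1_N-\theta)F^j)|\le4^j(4j+1)/p=o(\theta)$ for each fixed $j$. This proves the lemma for polynomials. The general case follows by uniform approximation, because $\E|1_N-\theta|\le2\theta$.
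\end{proof}

\begin{lemma}\label{lem:densify}
Let $A\subseteq N$, and let $F$ be an even tame function with $\E(1_AF)=o(\theta)$. Then there is a symmetric set $B$, with $\mu(B)\ge\mu(A)/\theta-o(1)$, on which $F=o(1)$ uniformly.
\end{lemma}
\begin{proof}
Fix $0<\eta<1$. Let $\psi:[0,4]\to[0,1]$ be continuous, equal to $1$ on $[0,\eta]$ and to $0$ on $[2\eta,4]$. Then
\[
\E(1_N\psi(F))\ge\E(1_A\psi(F))\ge\mu(A)-\E(1_AF)/\eta=\mu(A)-o(\theta).
\]
By Lemma \ref{lem:equidistribution}, the set on which $F\le2\eta$ has density at least $\mu(A)/\theta-o(1)$. Now let $\eta$ tend to $0$ sufficiently slowly.
\end{proof}

We can now finish the argument.

\begin{proof}[Proof of \eqref{eq:third}]
Let $A$ be admissible. We partition $A$ into symmetric sets $A_d\subseteq dH$ as follows. If $\theta\ge1/2$, there is a single part $A_1=A$. If $\theta<1/2$, then $d$ runs over the primes dividing $n$, and $A_d$ consists of the elements of $A$ whose least prime factor in common with $n$ is $d$. In both cases $\sum1/d\le2\theta$; in the second this is because $\sum1/d\le-\log(1-\theta)$.

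For symmetric sets put $\Lambda(X,Y,Z)=\E\bigl(1_Z\,(1_X*1_Y)\bigr)$. This is the proportion of the triples with sum $0$ which lie in $X\times Y\times Z$, and so it is symmetric in its arguments. The function
\[
F_1=\theta^{-2}\sum_{\hcf(d,d')=1}1_{A_d}*1_{A_{d'}}
\]
is even and tame. For coprime $d$ and $d'$ in this sum, independent uniform elements of $dH$ and $d'H$ share a prime factor of $n$ with probability at most $2/p+\sum_{\ell\ge p}\ell^{-2}\le4/p$. As $A$ contains no coprime triple, it follows that
\[
\E(1_AF_1)\le\theta^{-2}(2\theta)^2\cdot\frac4p=\frac{16}p=o(\theta).
\]
Let $B_1$ be the set given by Lemma \ref{lem:densify} for $F_1$. The difference $\theta^{-2}(1_A*1_A)-F_1$ is non-negative. It vanishes if $\theta\ge1/2$, and otherwise its mean is at most $\theta^{-2}\sum d^{-2}\le2/(p\theta)=o(1)$. Hence $\Lambda(A,A,B_1)=o(\theta^2)$.

Next, $F_2=\theta^{-1}(1_A*1_{B_1})$ is even and tame, and $\E(1_AF_2)=o(\theta)$. The lemma gives a set $B_2$ with $\Lambda(A,B_1,B_2)=o(\theta)$. Applying it once more, to $F_3=1_{B_1}*1_{B_2}$, we obtain a set $B_3$ with
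\begin{equation}\label{eq:few}
\Lambda(B_1,B_2,B_3)=o(1).
\end{equation}
Each $B_i$ has density at least $\mu(A)/\theta-o(1)$.

We use a result of Green and Ruzsa \cite[Corollary 6.2]{GR}. Suppose that $\delta^2n\ge1$, and that $X,Y\subseteq\Z/n\Z$ have density at least $\delta$. Then the elements with at least $\delta^2n$ representations as $x+y$, with $x\in X$ and $y\in Y$, have density at least
\[
\min\bigl(1,\ \mu(X)+\mu(Y)-1/p\bigr)-3\delta.
\]
If \eqref{eq:third} fails, then along a subsequence each $B_i$ has density at least $1/3+\eta$, for some fixed $\eta\in(0,1/6)$. Take $X=B_1$, $Y=B_2$ and $\delta=\eta/3$. The set just described meets $B_3$ in a set of density at least $2\eta-1/p$, which eventually exceeds $\eta$. So $\Lambda(B_1,B_2,B_3)\ge\eta^3/9$, contrary to \eqref{eq:few}. This proves \eqref{eq:third}, and with it Theorem \ref{thm:dense}.
\end{proof}

\begin{thebibliography}{9}

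\bibitem{BL} B. Bollob\'as and I. Leader, Sums in the grid, Discrete Math. 162 (1996), 31--48.

\bibitem{BDM} T. Boothby, M. DeVos and A. Montejano, A new proof of Kemperman's theorem, Integers 15 (2015), Paper A15.

\bibitem{BM} J. R. Britnell and A. Mar\'oti, Normal coverings of linear groups, Algebra Number Theory 7 (2013), 2085--2102. Numbering follows the June 2012 version, arXiv:1206.4279.

\bibitem{BPS1} D. Bubboloni, C. E. Praeger and P. Spiga, Conjectures on the normal covering number of the finite symmetric and alternating groups, Int. J. Group Theory 3 (2014), 57--75.

\bibitem{BPS2} D. Bubboloni, C. E. Praeger and P. Spiga, Linear bounds for the normal covering number of the symmetric and alternating groups, Monatsh. Math. 191 (2020), 229--247.

\bibitem{CFZ} D. Conlon, J. Fox and Y. Zhao, A relative Szemer\'edi theorem, Geom. Funct. Anal. 25 (2015), 733--762.

\bibitem{EM} S. Eberhard and C. Mellon, Normal covering numbers for $S_n$ and $A_n$ and additive combinatorics, arXiv:2410.06999.

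\bibitem{GR} B. Green and I. Z. Ruzsa, Sum-free sets in abelian groups, Israel J. Math. 147 (2005), 157--188.

\bibitem{K} M. Kneser, Absch\"atzung der asymptotischen Dichte von Summenmengen, Math. Z. 58 (1953), 459--484.

\end{thebibliography}

\end{document}
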